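\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Torsion in real flag varieties]{Torsion in Real Flag Varieties:\\
From the Indefinite Toda Lattice to All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

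\begin{abstract}
In 2006, Casian and Kodama showed that the blow-ups of the indefinite Toda
lattice determine the incidence graph of a real flag variety. All incidence
numbers are $0$ or $\pm2$, but this does not say which torsion groups occur.
We prove that, for every split real semisimple group $G$, every parabolic
subgroup $P$ and every local system with fiber $\Z$, all torsion in the
cohomology of $G/P$ has order two. The integral cohomology groups are thus
determined by the numbers of cells and the rational Betti numbers. For general
$P$ this was known in type $A$, and by machine computation in a range of small
ranks. The proof organizes the signs of the Toda lattice into a differential
graded ring, which leads to an explicit integral form of the invariant
polynomials of the maximal compact subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Historical overview}

In 1937, Ehresmann \cite{Eh} found that all torsion in the homology of a real
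Grassmannian has order two. Almost sixty years later, Kocherlakota \cite{Ko}
determined the incidence numbers of general real flag varieties up to sign.
Other approaches followed, through representation theory \cite{CS} and through
explicit characteristic maps \cite{RSM}. In 2006, Casian and Kodama \cite{CK}
recovered the incidence graph of $G/B$, for split $G$, from the sign changes
and blow-ups of the indefinite Toda lattice. The survey of Kodama and Shipman
\cite{KS} closes with this result, and lists the cohomology groups for
$SL(3,\R)$ and $SL(4,\R)$.

Only $\Z$ and $\Z/2$ appear in those lists. The graph does not explain this,
since a matrix with entries $0,\pm2$ can have any even elementary divisor. In
type $A$, the absence of other torsion was proved for even flags by
Matszangosz \cite{Ma}, for complete flags by Yang \cite{Yang}, and for all
flags and all twisted coefficients by Hudson, Matszangosz and Wendt
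\cite{HMW}. In 2026, Lambert and Rabelo \cite{LR} computed the homology with
constant coefficients by machine for $B_n,C_n,D_n$ with $n\le7$ and for
$F_4,E_6,E_7$. Liu and Liu \cite{LL1} then showed that the elementary divisors
of the boundary matrices also determine the cellular $\mathbb A^1$-homology of
flag varieties.

For $G/B$, the question at the prime $2$ amounts to finding the
$\Sq^2$-cohomology of the complex flag variety. This was studied in connection
with $KO$-theory and Witt groups by Kishimoto, Kono and Ohsita \cite{KKO,KO}
and by Yagita \cite{Ya}; see also \cite{Zi,HZ}.

This paper settles the question for all split groups. For every parabolic
subgroup $P$ and every local system $\Z_\lambda$ with fiber $\Z$, we prove
\[
H^k(G/P;\Z_\lambda)\cong\Z^{b_k}\oplus(\Z/2)^{t_k}
\]
and give $t_k$ in terms of the rational Betti numbers (Theorem \ref{main}).
The cases beyond \cite{HMW,LR} include the partial flag varieties of $E_8$,
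those of types $B$, $C$, $D$ in all ranks, and twisted coefficients outside
type $A$. No machine computation is used.

Section \ref{S:ring} builds a differential graded ring $\N$ from the Toda sign
rule. Section \ref{S:full} treats $G/B$. Its conclusion overlaps with the work
just cited, and we include a proof in order to have all types available.

Section \ref{S:R} contains the main new step. The ring $R=\Ext_\N(\Z,\Z)$ is a
lattice in the ring of invariant polynomials of the maximal compact subgroup.
A volume formula allows us to identify it, and a Koszul complex over it
controls the torsion of every $G/P$. It takes the place of the Chow--Witt
rings of classifying spaces, which \cite{HMW} names as the missing input
outside type $A$.

Sections \ref{S:classical} and \ref{S:exceptional} compute $R$ and the Koszul
complexes, and Section \ref{S:main} assembles the theorem.

\section{The Toda signs and the cells of the compact group}\label{S:ring}

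\subsection{Real flag varieties}
Let $G$ be the group of real points of a simply connected, split, semisimple
algebraic group of rank $l$. Label the simple roots by $I=\{1,\dots,l\}$ as in
Bourbaki. Let $k_i(\theta)$ be the rotation through $\theta$ in the $i$-th
subgroup $SL(2,\R)$. These rotations generate a connected maximal compact
subgroup $K$, and the elements $m_i=k_i(\pi)$ generate
$M=K\cap B\cong(\Z/2)^l$.

For $J\subset I$, the objects $K_J,M_J,W_J$ are defined in the same way from
the derived group of the Levi factor of $P_J$, which is again simply
connected. Write $r=\rank K$ and $r_J=\rank K_J$, and put
\[
X_J=G/P_J=K/K_JM,\qquad X=X_\emptyset=K/M .
\]
The cells of $X_J$ are indexed by the set $W^J$ of minimal coset
representatives. The connected covering $K/K_J\to X_J$ has group $M/M_J$, and
$X_J$ has only $|I\setminus J|$ cells of dimension one. Hence the local
systems with fiber $\Z$ are exactly the systems $\Z_\lambda$ given by the
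characters $\lambda$ of $M/M_J$.

\subsection{A ring of signed cells}
By \cite{RSM,PS}, the Bruhat cells of $X$ lift to a CW structure on $K$ with
characteristic maps
\[
[0,\pi]^n\to K,\qquad
(\theta_1,\dots,\theta_n)\mapsto k_{i_1}(\theta_1)\cdots k_{i_n}(\theta_n)\,m,
\]
where $s_{i_1}\cdots s_{i_n}$ is reduced and $m\in M$. The product of the
$a$-skeleton and the $b$-skeleton lies in the $(a+b)$-skeleton. So the
cellular chains $C=C_*(K)$ form a differential graded (dg) ring.

Let $\sigma_i$ be the $1$-cell $k_i([0,\pi])$, so that
$\partial\sigma_i=m_i-1$. A product of the $\sigma_i$ along a nonreduced word
is zero. The products along two reduced words for $w$ differ by a factor in
$\pm M$. Fixing one of them, $\sigma_w$, for each $w$ gives a basis of $C$
over $\Z[M]$.

If $\langle\alpha_i,\alpha_k^\vee\rangle$ is even, $m_k$ commutes with
$\sigma_i$. If it is odd, then
$m_kk_i(\theta)m_k^{-1}=k_i(\pi-\theta)m_i$, and so
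$m_k\sigma_i=-\sigma_im_im_k$. For a sign vector $\epsilon\in\{\pm\}^l$,
define in $C\otimes\Q$
\[
\one_\epsilon=\prod_i\frac{1-\epsilon_im_i}2,\qquad
\tau_i=\frac{\sigma_i}2,\qquad \tau_w=2^{-\ell(w)}\sigma_w .
\]
The $\one_\epsilon$ are orthogonal idempotents, and the relations above become
\begin{gather}
\tau_i\one_\epsilon=\one_{s_i\epsilon}\tau_i,\qquad
(s_i\epsilon)_k=\epsilon_k\,\epsilon_i^{\langle\alpha_i,\alpha_k^\vee\rangle},
\label{signs}\\
\partial(\tau_i\one_\epsilon)=
\begin{cases}-\one_\epsilon&\text{if }\epsilon_i=+,\\
0&\text{if }\epsilon_i=-.\end{cases}\label{blowup}
\end{gather}
Up to transposing the Cartan matrix, \eqref{signs} is the rule by which the
signs of the indefinite Toda lattice change along an edge of the moment
polytope \cite{CK}, \cite[\S6.2]{KS}. By \eqref{blowup}, an edge contributes
to the boundary exactly when the flow along it has no blow-up.

\begin{definition}
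Let $\N\subset C\otimes\Q$ be the dg subring with $\Z$-basis
$\{\tau_w\one_\epsilon\}$, and let $\N_J\subset\N$ be the corresponding ring
for $K_J$.
\end{definition}

The splitting of $C$ by characters after inverting $2$ appears in \cite{LL2},
and a related dg algebra of Bruhat cells for $GL_n$ appears in \cite{ES}.
What matters here is the lattice $\N$.

Write $\one_-$ for the idempotent of $\epsilon=(-,\dots,-)$, which belongs to
the trivial character of $M$. By \eqref{blowup}, every other $\one_\epsilon$
is the boundary of an element of $\one_\epsilon\N\one_\epsilon$. So
$\N\one_\epsilon$ and $\one_\epsilon\N$ are contractible, and
\begin{equation}\label{corner}
H(\N)=H(\N\one_-)=H(\one_-\N\one_-),\qquad H_0(\N)=\Z .
\end{equation}
The same holds with coefficients in a field.

\subsection{The halved cellular complexes}
Identify $M/M_J$ with $M_{I\setminus J}$, and let
$\one_\lambda\in\Q[M_{I\setminus J}]$ be the idempotent of $\lambda$. By
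\eqref{signs}, the elements $\tau_w\one_\lambda$ with $w\in W^J$ are a basis
of $\N$ as a right $\N_J$-module. Filtering by $\ell(w)$ shows that
$\N\otimes_{\N_J}-$ preserves quasi-isomorphisms.

Let $\N_J$ act on $\Z$ through $H_0$. Then $\N\otimes_{\N_J}\Z$ is the lattice
in
\[
C_*(K/K_J;\Q)=\bigoplus_\lambda C_*(X_J;\Z_\lambda)\otimes\Q
\]
spanned by the $n$-cells of each summand divided by $2^n$. Therefore
\begin{equation}\label{half}
\N\otimes_{\N_J}\Z\cong
\bigoplus_\lambda\bigl(C_*(X_J;\Z_\lambda),\tfrac12\partial\bigr).
\end{equation}
For a field $F$, set
\[
h_F(J)=\dim_FH(\N\otimes_{\N_J}F).
\]
Then $h_F(J)\ge h_\Q(J)=\dim H^*(K/K_J;\Q)$. Equality for all $F$ means that
the homology of \eqref{half} is torsion free, that is, that every nonzero
elementary divisor of $\partial$ is $2$. This is what we have to prove.

The groups $H_*(X_J;\Z_\lambda)$ determine $h_F(J)$. If $J$ and $J'$ are
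conjugate under $W$, then $K_JM$ and $K_{J'}M$ are conjugate in $K$, and so
$h_F(J)=h_F(J')$. For a product of groups all the complexes are tensor
products, so it suffices to treat simple $G$.

\section{Integral cohomology of $G/B$}\label{S:full}

\begin{proposition}\label{full}
For every field $F$ we have $h_F(\emptyset)=2^r$. Equivalently, $H(\N)$ is
torsion free.
\end{proposition}

In characteristic other than $2$, $\N\otimes F=C\otimes F$. Up to coverings of
$2$-power degree, $K$ is a product of classical groups, and so it has no odd
torsion. It remains to take $F=\F_2$.

For a space $Y$, let $\HH(Y)$ be the cohomology of $H^*(Y;\F_2)$ with respect
to $\Sq^1$. By \eqref{corner} and \eqref{half},
$h_{\F_2}(\emptyset)=\dim\HH(X)$. We must show that this is at most $2^r$.

\subsection{A bound from the complex flag variety}
Let $U$ be the compact simply connected form of $G$, with maximal torus $T$.
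Put $S=H^{2*}(BT;\F_2)$ and $H=H^{2*}(U/T;\F_2)$, graded by half the degree,
with the derivation $D=\Sq^2$. There is a ring isomorphism
$H\cong H^*(X;\F_2)$ taking $D$ to $\Sq^1$ \cite{BH,FP}.

We use the following results of \cite{Kac}. The kernel $\mathfrak i$ of
$S\to H$ is generated by a regular sequence $\theta_1,\dots,\theta_l$. The
ring $H$ is free over $Q=S/\mathfrak i$. The quotient $A=H/S^+H$ embeds in
$H^*(U;\F_2)$, and $H^*(U;\F_2)$ is generated by $A$ and the suspensions of
the $\theta_i$.

For a dg $S$-module $V$, let $p(V)$ be the sum over $x\in S^1$ of the
Poincar\'e series of the cohomology of $(V,D+x)$. The one-variable case and
the K\"unneth formula give $p(S)=1$. Inequalities between series are meant
coefficientwise.

\begin{lemma}\label{steps}
Let $Q'$ be a quotient of $S$ by a $D$-stable ideal, and let $\theta\in Q'$
have degree $k$.
\begin{itemize}
\item[(a)] If $\theta$ is regular and $D\theta=x\theta$ with $x\in S^1$, then
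$p(Q'/(\theta))\le(1+t^{k-1})\,p(Q')$.
\item[(b)] If $\theta,D\theta$ is a regular sequence, then
$p(Q'/(\theta,D\theta))\le(1+t^{2k-1})\,p(Q')$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the ideal is $(Q',D+x)$ shifted by $k$. In (b), the ideal is the
quotient of a free module $Q'a\oplus Q'Da$ by the free submodule on the cycle
$D(\theta a)$ of degree $2k+1$. The module $Q'a\oplus Q'Da$ is acyclic for
every twist. The long exact sequences give both bounds.
\end{proof}

In types $A$ and $C$ we have $H=Q$. For $SL(n,\R)$ the relations are
$c_2,\dots,c_n$, with $Dc_{2i}=c_{2i+1}$ and $Dc_n=0$. For $Sp(2n,\R)$ they
are $n$ squares, which are cycles. The lemma gives the required bounds
$2^{\lfloor n/2\rfloor}$ and $2^n$.

For the exceptional groups, the degrees of the $\theta_i$ and the rings $A$
are as follows \cite{Kac}, with $\deg y_i=i$:
\[
\begin{array}{c|l|l}
G_2&(2,3)&\F_2[y_3]/(y_3^2)\\
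F_4&(2,3),8,12&\F_2[y_3]/(y_3^2)\\
E_6&(2,3),5,(8,9),12&\F_2[y_3]/(y_3^2)\\
E_7&(2,3),5,(8,9),12,14&\F_2[y_3,y_5,y_9]/(y_3^2,y_5^2,y_9^2)\\
E_8&(2,3),5,(8,9),12,(14,15)&
\F_2[y_3,y_5,y_9,y_{15}]/(y_3^8,y_5^4,y_9^2,y_{15}^2)
\end{array}
\]
Suspension $\mathfrak i\to H^{\rm odd}(U;\F_2)$ kills $S^+\mathfrak i$ and
commutes with $\Sq^2$. Modulo decomposables, the generators of $H^*(U;\F_2)$
satisfy $\Sq^2x_3=x_5$, $\Sq^2x_{15}=x_{17}$ and $\Sq^2x_{27}=x_{29}$
whenever the generator on the right exists \cite{Th}, \cite[Ch.~VII]{MT}.
Each bracketed pair may therefore be chosen as $(\theta,D\theta)$. For an
unbracketed degree $k$ there is no $\theta_i$ of degree $k+1$, so case (a)
applies modulo the earlier relations. This bounds $p(Q)$.

For $E_8$ we have $y_i=x_i^2$, $x_5=\Sq^2x_3$ and $x_9=\Sq^4x_5$ \cite{MT}.
Since $\Sq^2(x^2)=(\Sq^1x)^2$, it follows that $Dy_3=0$, $Dy_5=y_3^2$ and
$Dy_9=y_5^2$. The space $A^{16}$ is spanned by $D(y_5^3)$, so we may arrange
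$Dy_{15}=0$. Then $H(A,D)$ has as a basis the $16$ products of
\[
y_3,\qquad y_{15},\qquad y_5^2y_9,\qquad y_3^6y_5,
\]
and these products have distinct degrees. Thus $\dim H^n(A,D)\le1$ for all $n$
in each of the five types.

Filter $(H,D+x)$ by powers of $S^+$. The first page is $Q\otimes H(A,D)$, and
on each nonzero $Q\otimes H^n(A,D)$ the next differential is $D+x+x'$ for some
$x'\in S^1$ independent of $x$. Hence
\begin{equation}\label{bound}
p(H)\le p(Q)\sum_n\dim H^n(A,D)\,t^n .
\end{equation}
At $t=1$ the resulting bounds are $4,16,32,256,512$. They equal $2^r$ for
$G_2$ and $F_4$, and $2^{r+1}$ for $E_6,E_7,E_8$.

\subsection{The groups $E_6$, $E_7$ and $E_8$}
The remaining factor of two is removed by a Hopf algebra argument. Hopf
algebras were used in a similar way for Witt groups in \cite{Ya}.

\begin{lemma}
The dimension of $\HH(X)$ is a power of $2$.
\end{lemma}

\begin{proof}
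The left action of $M$ preserves each cell of $X$, so all mod $2$ cellular
cochains are invariant cocycles. By \eqref{corner}, every class in $\HH(X)$ is
represented by an invariant integral cochain whose coboundary is divisible by
$4$. Let $E\to Y$ be a principal $M$-bundle. Invariant cocycles extend to
$E\times_MX$. So the Leray--Hirsch theorem applies mod $2$, and the classes of
$\HH(X)$ extend to $\Sq^1$-cocycles. Filtering by the degree in $Y$ gives
\[
\HH(Y)\otimes\HH(X)\cong\HH(E\times_MX).
\]
Since $\HH(BM)=\F_2$, restriction $\HH(EM\times_MX)\to\HH(X)$ is a ring
isomorphism. Using the extensions pulled back from this universal case makes
the displayed isomorphism multiplicative.

Take $E=K$ and $Y=X$. The action $K\times_MX\to X$ now gives a ring map
$\HH(X)\to\HH(X)\otimes\HH(X)$. Restriction to a fiber and to the section
$K\times_M\{M\}$ shows that it is counital on both sides. By Borel's structure
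theorem \cite[\S6]{Bo}, $\HH(X)$ is a tensor product of algebras
$\F_2[x]/(x^{2^k})$.
\end{proof}

The upper bound obtained from \eqref{bound} has coefficient $2$ at $t^3$. It
is therefore enough to show $\dim\HH^3(X)\le1$.

By \eqref{signs}, $M$ acts on $\tau_w\one_-$ from the left by the character
$\rho-w\rho$. So $\one_-\N\one_-$ is spanned by the $\tau_w\one_-$ for which
$\rho-w\rho$ is twice a weight. If $w$ has length three and three distinct
letters, the last letter has coefficient $1$ in $\rho-w\rho$. The kernel of
the Cartan matrix mod $2$ is zero for $E_6$ and $E_8$, and is spanned by
$\alpha_2+\alpha_5+\alpha_7$ for $E_7$. In degree three we are left with
$s_is_js_i$, one for each edge of the Dynkin diagram, and with $s_2s_5s_7$ in
$E_7$. For distinct neighbors $i,k$ of $j$, \eqref{signs} and \eqref{blowup}
give
\begin{align*}
\partial(\tau_j\tau_i\tau_k\tau_j\one_-)&=
(\pm\tau_j\tau_i\tau_j\pm\tau_j\tau_k\tau_j)\one_-,\\
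\partial(\tau_2\tau_5\tau_6\tau_7\one_-)&=\pm\tau_2\tau_5\tau_7\one_- .
\end{align*}
The diagram is connected, so $\dim\HH^3(X)\le1$.

\subsection{The orthogonal groups}
Let $G=Spin(a,b)$ with $a-b\in\{0,1\}$, and let $J=\{1,\dots,b-1\}$, of type
$A_{b-1}$. A maximal isotropic subspace is the graph of an isometric embedding
$\R^b\to\R^a$, so $X_J\cong SO(a)$. It is classical that
$\dim\HH(SO(a))=2^{\lfloor a/2\rfloor}$ \cite[\S3.D]{Ha}.

For the nontrivial local system the differential is $\Sq^1+x$, where
$x\in H^1$ is nonzero and primitive. Its transpose is a derivation of the
Pontryagin ring that has $1$ in its image, so this summand is acyclic. Thus
$h_{\F_2}(J)=2^{\lfloor a/2\rfloor}$.

By the type $A$ case, truncation presents the $\N_J$-module $\N_J\otimes\F_2$
as an iterated extension of $2^{\lfloor b/2\rfloor}$ shifts of $\F_2$, up to
quasi-isomorphism. Applying $\N\otimes_{\N_J}-$ gives
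$h_{\F_2}(\emptyset)\le2^{\lfloor a/2\rfloor+\lfloor b/2\rfloor}=2^r$. This
completes the proof of Proposition \ref{full}.

\section{An integral form of the invariant polynomials}\label{S:R}

We regard $H^*(BK;\Q)$ as the ring of invariant polynomials of $K$. The
\emph{weight} of an element is its polynomial degree, which is half its
cohomological degree.

\subsection{The ring $R$ and its volume}
By Proposition \ref{full}, $\Lambda=H(\N)$ is a subring of the exterior
algebra $H_*(K;\Q)$. The projection $K\to X$ is a rational homology
isomorphism and identifies
\begin{equation}\label{lattice}
\Lambda_n=2^{-n}\bigl(H_n(X;\Z)/\text{torsion}\bigr).
\end{equation}
Hence $\Lambda$ is also closed under the coproduct, and is a Hopf algebra over
$\Z$.

It follows that $\Lambda$ is an exterior algebra on odd elements
$a_1,\dots,a_r$ (compare \cite[\S7]{Bo}). Indeed, odd elements square to zero,
and $\Lambda\otimes\F_p$ is a tensor product of monogenic algebras. In the
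lowest degree in which $\Lambda\otimes\F_p$ needed more generators than
$\Lambda\otimes\Q$, it would have larger dimension, which is impossible.

The bar spectral sequence for $\Ext_\N(\Z,\Z)$ starts from
$\Ext_\Lambda(\Z,\Z)$, a polynomial ring in even total degrees, and so it
collapses. Thus $\Ext_\N(\Z,\Z)$ is torsion free and embeds in
\[
\Ext_{C\otimes\Q}(\Q,\Q)=H^*(BK;\Q).
\]
This identification of rings is standard for singular chains \cite{FHT}. It
holds for $C$ because the singular $n$-chains in the $n$-skeleton with
boundary in the $(n-1)$-skeleton form a dg ring quasi-isomorphic to both. It
is natural for the subgroups $K_J$. We conclude that $\Ext_\N(\Z,\Z)$ is a
polynomial ring on $r$ generators, whose suspensions $\xi_i\in H^*(K;\Q)$ are
the primitive classes dual to the $a_i$.

\begin{definition}
Let $R\subset H^*(BK;\Q)$ be the image of $\Ext_\N(\Z,\Z)$ under the ring
automorphism that divides cohomological degree $n$ by $2^n$. Define $R_J$ in
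the same way for $K_J$.
\end{definition}

Restriction of polynomials maps $R$ into $R_J$, and $R_J$ is the tensor
product of the rings of the components of $J$.

For homogeneous generators $f=(f_1,\dots,f_r)$ of $H^*(BK;\Q)$, let $\nu(f)$
be the absolute value of the integral over $K$ of the product of their
suspensions. Under a change of generators, $\nu$ is multiplied by the absolute
determinant of the linear part of the change. Generators $f$ of $R$ satisfy
\begin{equation}\label{volume}
\nu(f)=2^{\,l-r}.
\end{equation}
To see this, note that $\xi_1\cdots\xi_r$ takes the value $\pm1$ on
$a_1\cdots a_r$. By \eqref{lattice}, this class is
$\pm2^{-\dim K}[X]=\pm2^{-\dim K-l}[K]$. The rescaling contributes the factor
$2^{-\dim K-r}$.

To evaluate $\nu$, let $t_1,\dots,t_r$ be a basis of the characters of a
maximal torus $T_K$ of $K$. In the model
$H^*(K/T_K;\Q)\otimes\bigwedge(\zeta_1,\dots,\zeta_r)$ of $K$, with
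$d\zeta_j=t_j$, an invariant $f$ of weight $k$ suspends to
$k^{-1}\sum_j(\partial f/\partial t_j)\zeta_j$. The product of the weights is
the order of the Weyl group of $K$, and so is the Euler number of $K/T_K$.
Therefore
\[
\nu(f)=\Bigl|\det(\partial f_i/\partial t_j)\Big/\prod\alpha\Bigr|,
\]
where $\alpha$ runs over the positive roots of $K$. This gives $\nu=1$ for the
Chern classes of $U(n)$, $SU(n)$ and $Sp(n)$. It gives
$\nu=2^{\lfloor(n-1)/2\rfloor}$ for the usual Pontryagin and Euler generators
of $SO(n)$. Passing to a covering group multiplies $\nu$ by the degree.

\begin{lemma}\label{recognize}
Let $f_1,\dots,f_r$ be homogeneous generators of $H^*(BK;\Q)$ that satisfy
\eqref{volume}, and let $N$ be their largest weight. Suppose there is a
nonempty family of subsets $J$ such that
\begin{itemize}
\item[(a)] each $f_i$ restricts into each $R_J$;
\item[(b)] for every prime $p$, no nonzero polynomial over $\F_p$ of weight at
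most $N$ in the $f_i$ vanishes in all the rings $R_J\otimes\F_p$.
\end{itemize}
Then $R=\Z[f_1,\dots,f_r]$.
\end{lemma}

\begin{proof}
Write a generator of $R$ as a rational polynomial in the $f_i$. If $p$ divided
the least common denominator, clearing it would give a relation excluded by
(b). So $R\subset\Z[f]$. By \eqref{volume} the linear part of this inclusion
has determinant $\pm1$, and equality follows.
\end{proof}

\subsection{Koszul complexes}
Fix a field $F$. For a dg module $V$ over $\N\otimes F$ with
finite-dimensional homology, put $\Phi(V)=\Ext_{\N\otimes F}(V,F)$. This is a
graded module over $R\otimes F$. Since $\N$ is nonnegatively graded and
$H_0(\N)=\Z$, truncation builds $V$ from finitely many shifts of $F$. Hence
$\Phi(V)$ is finitely generated. The lowest nonzero homology group of $V$
gives a nonzero element of $\Phi(V)$, so $\Phi(V)=0$ only if $V$ is acyclic.

Minimal generators of $\Phi(V)$ define a morphism, in the derived category,
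from $V$ to a sum of shifts of $F$. Its cone $V_1$ has $\Phi(V_1)$ equal to
the first syzygy of $\Phi(V)$. Repeating the construction, we reach an acyclic
module by Hilbert's syzygy theorem. Therefore
\begin{equation}\label{tor}
\dim H(V)\le\dim\Tor^{R\otimes F}(\Phi(V),F),
\end{equation}
and $V$ is quasi-isomorphic to a sum of shifts of $F$ if $\Phi(V)$ is free.

For $V=\N\otimes_{\N_J}F$, adjunction gives $\Phi(V)=R_J\otimes F$. In
particular, $R_J\otimes F$ is finite over $R\otimes F$. The first consequence
is an analogue of the maximal rank step in \cite{HMW}.

\begin{lemma}\label{equalrank}
If $J\subset J'$ and $r_J=r_{J'}$, then $h_F(J)=c\,h_F(J')$ with $c$
independent of $F$.
\end{lemma}

\begin{proof}
The polynomial ring $R_J\otimes F$ is finite over the polynomial ring
$R_{J'}\otimes F$ of the same dimension. So it is free, and its rank $c$ is
determined by the weights. Thus $\N_{J'}\otimes_{\N_J}F$ is quasi-isomorphic
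to a sum of $c$ shifts of $F$. Apply $\N\otimes_{\N_{J'}}-$.
\end{proof}

\begin{definition}
Let $\fa\subset R_J$ be the ideal generated by the restrictions of the
elements of $R$ of positive weight. We call $J$ \emph{good} if $\fa$ has $r_J$
homogeneous generators, or if it has $r_J+1$ homogeneous generators and
$R_J/\fa$ is torsion free.
\end{definition}

\begin{proposition}\label{criterion}
If $J$ is good, then $h_F(J)=2^{\,r-r_J}\rank(R_J/\fa)$ for every field $F$.
\end{proposition}

\begin{proof}
The right side of \eqref{tor} is the dimension of the Koszul homology of the
$r$ generators of $R$ acting on $R_J\otimes F$. Adjoining a redundant
generator doubles this dimension. So it equals $2^{r-s}$ times the
corresponding dimension for any $s$ generators of $\fa$.

The space $H_0=(R_J/\fa)\otimes F$ is finite dimensional. If $s=r_J$, the
generators form a regular sequence. Then only $H_0$ is nonzero, and its
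dimension is determined by the weights. If $s=r_J+1$, only $H_0$ and $H_1$ are
nonzero. Their Hilbert series satisfy
\begin{equation}\label{hilbert}
H_0(t)-H_1(t)=\prod_i(1-t^{\mu_i})\Big/\prod_j(1-t^{\omega_j}),
\end{equation}
where $\mu_i$ and $\omega_j$ are the weights of the relations and of the
variables. Setting $t=1$ gives $\dim H_1=\dim H_0$.

In both cases $h_F(J)\le2^{r-r_J}\rank(R_J/\fa)$. For $F=\Q$ there is
equality, by Cartan's theorem that $H^*(K/K_J;\Q)$ is this Koszul homology
\cite{Ca}. Finally, $h_F(J)\ge h_\Q(J)$.
\end{proof}

Replacing a component $A_n$ of $J$ by $\lceil n/2\rceil A_1$, $D_{2m+1}$ by
$D_{2m}$, or $E_6$ by $D_4$ does not change $r_J$. Call $J$ \emph{reduced} if
none of these replacements makes it smaller. By Lemma \ref{equalrank}, we need
only consider reduced subsets, up to conjugacy.

\section{The classical groups}\label{S:classical}

For $SL(2,\R)$, \eqref{volume} shows that $R$ is generated by the Euler class
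of $SO(2)$. For $k$ factors $A_1$ with Euler classes $e_1,\dots,e_k$, we write
\[
\pi=\prod_i(1+e_i^2),\qquad e=e_1\cdots e_k .
\]
An inhomogeneous expression in a list of relations stands for its homogeneous
components. A bar marks the classes of the remaining factor of a Levi
subgroup.

\subsection{Types $A$ and $C$}
For $SL(n,\R)$, the usual generators for $SO(n)$ satisfy \eqref{volume}. They
remain algebraically independent mod $p$ on $\lfloor n/2\rfloor A_1$, so they
generate $R$. For $J=kA_1$, the ideal $\fa$ is generated by the $k$ components
of $\pi-1$, with $e$ in place of $e^2$ if $n=2k$. Hence $J$ is good.

For $Sp(2n,\R)$ we have $K=U(n)$. The total Chern class restricts to
$\prod(1-e_i^2)\,\bar c$ on $kA_1\times C_m$. A relation of weight at most $n$
that holds on $C_{n-1}$ is a scalar multiple of $c_n$, and $c_n$ is nonzero
mod $p$ on $A_1\times C_{n-2}$. By induction, $R=\Z[c_1,\dots,c_n]$. For
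$J=kA_1\times C_m$, the ideal $\fa$ is generated by the $\lceil m/2\rceil$ odd
classes $\bar c_i$ and the $k+\lfloor m/2\rfloor$ even components of
$\prod(1-e_i^2)\,\bar c-1$. Hence $J$ is good.

\subsection{Types $B$ and $D$}
For $Spin(a,b)$, the group $K$ is a double cover of $SO(a)\times SO(b)$. Let
$p,p'$ be the total Pontryagin classes of the two factors and $E,E'$ their
Euler classes. Put $d=(p-p')/4$. We claim that $R$ has the following
polynomial generators:
\[
\begin{array}{c|l|l}
(a,b)&\text{Pontryagin generators}&\text{Euler generators}\\ \hline
(2m+1,2m+1)&p'_1,\dots,p'_m;\ d_1,\dots,d_m&\text{none}\\
(2m+1,2m)&p'_1,\dots,p'_{m-1};\ d_1,\dots,d_m&u=E'\\
(2m,2m-1)&p'_1,\dots,p'_{m-1};\ d_1,\dots,d_{m-1}&u=E/2\\
(2m,2m)&p'_1,\dots,p'_{m-1};\ d_1,\dots,d_{m-1}&u,v=(E\pm E')/2
\end{array}
\]
The remaining components of $p'$ and $d$ are $p'_m=u^2$ in the second row,
$d_m=u^2$ in the third, and $p'_m=(u-v)^2$, $d_m=uv$ in the fourth.

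On $J=kA_1\times Spin(a-c,b-c)$, with $c\ge2k$, we have
\begin{equation}\label{restrict}
p'\mapsto\pi\bar p',\qquad d\mapsto\pi\bar d,\qquad
(u,v)\mapsto\begin{cases}(e\bar u,e\bar v)&c=2k,\\(0,0)&c>2k.\end{cases}
\end{equation}
The Euler class in rank zero is $1$. Up to a diagram automorphism, every
reduced $J$ has this form.

We prove the claim by induction. The cases $(2,1)$ and $(2,2)$ are $SL(2,\R)$
and its square. Now let $a+b\ge5$. The usual generators have
$\nu=2^{1+\lfloor(a-1)/2\rfloor+\lfloor(b-1)/2\rfloor}$. Each $d_i$ in the
table divides this by $4$, and the Euler generators divide it by $2$ in the
last two rows. The four results are $2,1,1,1$, as \eqref{volume} requires.

Apply Lemma \ref{recognize} with $Spin(a-1,b-1)$ and
$A_1\times Spin(a-2,b-2)$. On the first subgroup the Euler generators vanish,
while the Pontryagin generators remain algebraically independent mod $p$. So a
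relation lies in the ideal of the Euler generators. If its weight is at most
$N$, it cannot involve a Pontryagin generator of weight $N$. The other
generators are algebraically independent mod $p$ on the second subgroup. In
the second row this is because they are $r_J$ polynomials whose only common
zero is the origin. In the last two rows it is because \eqref{restrict} is
triangular once $e$ is inverted. This proves the claim.

We turn to the ideal $\fa$. It is generated by $\pi\bar p'-1$ and $\bar d$,
which together have $r_J$ components, and by the images of the Euler
generators. If those images vanish, $J$ is good. So let $c=2k>0$, and consider
the signature $(a-c,b-c)$.

If the signature is $(2m+1,2m)$ or $(0,0)$, there is one nonzero image, and
its square is the top component of $\pi\bar p'$. Thus $r_J$ generators
suffice.

If it is $(2m,2m-1)$ or $(2m,2m)$ with $m\ge1$, then $r_J+1$ generators
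suffice; in the latter case the top component of $\pi\bar p'$ is redundant.
Dropping the bars, we find that $R_J/\fa$ is, respectively,
\begin{align*}
&L[u]/(u^2,\,eu),&
L&=\Z[e_i,p'_1,\dots,p'_{m-1}]/(\pi p'-1),\\
&L[v]/(v^2+E'v,\,ev),&
L&=\Z[e_i,p'_1,\dots,p'_{m-1},E']/(\pi p'-1,\,eE').
\end{align*}
Each is additively $L\oplus L/eL$. The top component of $\pi p'$ is divisible
by $e$, and in the second line by $eE'$. So $L$ and $L/eL$ have presentations
with as many relations as variables. They are finite dimensional over every
field, and hence torsion free. Again $J$ is good.

\section{The exceptional groups}\label{S:exceptional}

For $G_2$, a maximal parabolic subgroup gives one cell in each dimension.
Deleting different letters from a reduced word gives different elements, so
the entries of $\frac12\partial$ are $0,\pm1$. Hence \eqref{half} has torsion
free homology. For the other groups we compute $R$. Subscripts on $f$ and $g$
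denote weights.

\subsection{Type $F_4$}
Here $K=(Sp(3)\times Sp(1))/\{\pm1\}$, with torus coordinates $a_1,a_2,a_3$
and $a_4$. Define invariants by $f_2=4a_4^2$ and
\[
\prod_{i=1}^3(z^2-a_i^2)=y(y+f_2')^2+f_4(y+f'_2)-f_6,\qquad y=z^2-a_4^2 .
\]
The usual generators have $\nu=1/2$, and their linear part in the $f$'s has
determinant $\pm1/2$. So $\nu(f)=1$.

The subalgebra $C_3$ is the centralizer of the $\mathfrak{sl}_2$ of the long
noncompact root $a_1+a_2+a_3+a_4$. On the kernel of this root, the coordinates
of $\mathfrak u(3)$ are $a_i+a_4$, so that $c_1=2a_4$. For $B_3$ we use
$\mathfrak{so}(4,3)\subset\mathfrak{so}(5,4)\subset\mathfrak f_4$. This gives
$a_{1},a_2=(x_1\pm x_2)/2$ and $a_3=a_4=x'/2$, in the coordinates of
$\mathfrak{so}(4)\oplus\mathfrak{so}(3)$. Substitution yields
\[
(f_2,f_2',f_4,f_6)\mapsto
\begin{cases}
(c_1^2,\ c_2,\ c_1c_3,\ c_3^2)&\text{on }C_3,\\
(p_1',\ -d_1,\ -u^2,\ d_1u^2)&\text{on }B_3.
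\end{cases}
\]
The first relation on $C_3$ has weight $8$. By Lemma \ref{recognize},
$R=\Z[f_2,f'_2,f_4,f_6]$.

For $C_3$, the ideal $\fa$ is generated by four monomials. For $B_3$ it is
$(p_1',d_1,u^2)$. The other nonempty proper reduced subsets are conjugate to
$C_1$, $A_1$, $A_1\times C_1$ or $C_2$ inside $C_3$. Their ideals are
$(\bar c_1^2)$, $(e^2)$, $(\bar c_1^2,e^2)$ and $(\bar c_1^2,\bar c_2)$. All
are good.

\subsection{The invariants in type $E$}
Put $q_i=p_i'+2d_i=(p_i+p'_i)/2$, so that $R_{D_6}=\Z[q_1,q_2,d_1,d_2,u,v]$.
Setting $u=v=0$ gives $R_{D_5}$.

For $E_7$ we have $K=SU(8)/\{\pm1\}$. Define $g_2,\dots,g_8$ by writing the
characteristic polynomial as
\begin{equation}\label{chi}
\chi(z)=\Bigl(y^2+g_3z-\frac{g_4}4\Bigr)^2+2g_5yz-g_6y+g_7z-\frac{g_8}4,
\qquad y=z^2-\frac{g_2}4 .
\end{equation}
The linear parts of its coefficients are
$-g_2$, $2g_3$, $-g_4/2$, $2g_5$, $-g_6$, $g_7$, $-g_8/4$. Hence $\nu(g)=1$.

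On $\mathfrak{so}(6)\oplus\mathfrak{so}(6)$, the faithful representation
$\mathbb C^8$ must be a sum of half-spin representations of the two factors.
With suitable orientations, their characteristic polynomials are
$(z^2-p_1/4)^2+Ez-p_2/4$ and its primed version. With $y=z^2-q_1/4$, the
product is
\[
\Bigl(y^2+uz+\frac{d_1^2-q_2}4\Bigr)^2-\Bigl(d_1y-vz+\frac{d_2}2\Bigr)^2 .
\]
Comparison with \eqref{chi} gives the restrictions to $D_6$:
\begin{equation}\label{g}
\begin{gathered}
g_2=q_1,\qquad g_3=u,\qquad g_4=q_2+d_1^2,\qquad g_5=d_1v,\\
g_6=d_1d_2+v^2,\qquad g_7=d_1^2u+d_2v,\qquad g_8=d_2^2+q_2d_1^2+q_1v^2 .
\end{gathered}
\end{equation}
A polynomial of weight at most $8$ is a combination of $1,g_5,\dots,g_8$ over
$\F_p[g_2,g_3,g_4]$. The ring $R_{D_6}\otimes\F_p$ is free over this subring,
and the five elements are linearly independent modulo $(g_2,g_3,g_4)$. So
there is no relation, and Lemma \ref{recognize} gives
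$R_{E_7}=\Z[g_2,\dots,g_8]$.

For $E_6$ we have $K=Sp(4)/\{\pm1\}$. Use \eqref{chi} with $g_3=g_5=g_7=0$.
Then $\nu(g)=8\cdot\frac12=2^{6-4}$, and the restrictions to $D_5$ are
\eqref{g} with $u=v=0$. The same argument gives
$R_{E_6}=\Z[g_2,g_4,g_6,g_8]$.

For $E_8$, the group $K$ is a quotient of $Spin(16)$ by a subgroup of order
two. With $y=z^2-f_2/4$ and $w=y^2-f_4/4$, define eight invariants by writing
the characteristic polynomial of $\mathfrak{so}(16)$, up to a term independent
of $z$, as
\begin{multline*}
w^4-\bigl(2f_6y+\tfrac12f_8+8f_8'\bigr)w^2-(4f_{10}+2f_2f_8')\,yw\\
+(f_6^2-2f_4f_8'-f_2f_{10}-4f_{12})\,w
+\bigl(\tfrac12f_6f_8-f_2f_{12}-f_{14}\bigr)y,
\end{multline*}
and the Pfaffian as $(f_2^2/16-f_4/4)^2+(f_2f_6-f_8)/4$. The linear part has
absolute determinant $2\cdot1\cdot2\cdot8\cdot4\cdot4\cdot1\cdot\frac14=2^7$.
The usual generators have $\nu=2^7$, so $\nu(f)=1$.

On $\mathfrak{su}(8)$, the vector representation is $\mathbb C^8$ plus its
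dual. The Pfaffian, suitably oriented, becomes $\chi(0)$. The characteristic
polynomial becomes $\chi(z)\chi(-z)$, which equals
\[
\Bigl(w^2-(g_6-g_3^2)y-\frac{g_8-g_2g_3^2}4\Bigr)^2
-(4y+g_2)\Bigl(g_3w+g_5y+\frac{g_7}2\Bigr)^2 .
\]
Expanding with $y^2=w+g_4/4$, we obtain the restrictions to $E_7$:
\begin{equation}\label{f}
\begin{gathered}
f_2=g_2,\qquad f_4=g_4,\qquad f_6=g_6+g_3^2,\qquad f_8=g_8+g_2g_3^2,\\
f_8'=g_3g_5,\qquad f_{10}=g_5^2+g_3g_7,\qquad f_{12}=g_3^2g_6+g_5g_7,\\
f_{14}=g_7^2+g_4g_5^2+g_3^2g_8 .
\end{gathered}
\end{equation}
A polynomial of weight at most $14$ is a combination of
$1,f_8',f_{10},f_{12},f_{14}$ over $\F_p[f_2,f_4,f_6,f_8]$. These five
elements are independent modulo $(f_2,f_4,f_6,f_8)$. As before, the $f$'s
generate $R_{E_8}$.

\subsection{The ideals in type $E$}
Subsets of $I$ of the same type are conjugate, except that $3A_1$, $A_3+A_1$
and $A_5$ each form two classes in $E_7$ \cite{BC}. The nonempty proper
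reduced types are $A_1,2A_1,3A_1,D_4$ in $E_6$. In $E_7$ one adds
$4A_1,A_1+D_4,D_6$, and in $E_8$ one further adds $E_7$. Apart from this last
type, we choose representatives inside $D_5$ for $E_6$ and inside $D_6$
otherwise. We then substitute \eqref{restrict} into \eqref{g} and \eqref{f}.

\smallskip
(a) \emph{$A_1$ and $2A_1$.} We may take $d=u=v=0$. In all three groups
$\fa=(\pi-1)$.

\smallskip
(b) \emph{$3A_1$.} In $E_6$ take $A_1\times Spin(2,2)$. Then $g_2,g_4,g_6$ are
the elementary symmetric functions of $e^2,\bar u^2,\bar v^2$, and
$g_8=g_2g_6$.

In $D_6$ take the two subsets with $d=0$ and $(u,v)=(e,0)$ or $(0,e)$. For
$E_7$ the ideals are $(q_1,q_2,e)$ and $(q_1,q_2,e^2)$. They give different
values of $h_\Q$, so both conjugacy classes are represented. For $E_8$ the
ideal is $(q_1,q_2,e^2)$.

\smallskip
(c) \emph{$D_4$.} Here $u=v=0$, and $\fa=(g_2,g_4,g_6,g_8)$ in all three
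groups.

\smallskip
(d) \emph{$4A_1$.} Take $2A_1\times Spin(2,2)$. Modulo $g_2$ we have
$g_3=e\bar u$ and $g_4=e^2-\bar u^4-\bar u^2\bar v^2-\bar v^4$. Modulo
$(g_2,g_4)$,
\[
g_5=\bar v^2g_3,\qquad g_6=\bar v^6,\qquad g_7=-\bar v^4g_3,\qquad
g_8=\bar v^2g_3^2 .
\]
So $\fa=(g_2,g_3,g_4,g_6)$ for $E_7$. For $E_8$ it follows that $f_8'=f_8$,
$f_{10}=f_{12}=0$ and $f_{14}=f_6f_8$. So $\fa=(f_2,f_4,f_6,f_8)$.

\smallskip
(e) \emph{$A_1+D_4$.} Put $\alpha=d_1^2+\bar v^2$ and $\beta=d_1\bar v$. The
ring $R_J$ is free over $\Z[e,\bar q_1,\bar u,\alpha,\beta]$. Modulo
$(g_2,g_4)$ we have $\bar q_1=-e^2$, $\alpha=e^4-\bar u^2$, and
\begin{gather*}
g_3=e\bar u,\qquad g_5=e\beta,\qquad g_6=\bar u\beta+e^2\alpha,\\
g_7=e(\bar u\alpha+e^2\beta),\qquad
g_8=\bar u^2\alpha+\beta^2+2e^2\bar u\beta .
\end{gather*}
For $E_8$ this gives
\[
f_{10}=e^2(f_8-f_8'),\qquad f_{12}=e^4(f_8-f_8'),\qquad
f_{14}=e^6f_8+\bar u\beta f_8',
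\]
so five generators suffice. For $E_7$, $g_7$ is redundant and six generators
suffice. The quotient $R_J/\fa$ is then free over
\[
L_1=\Z[e,\bar u,\beta]/(e\bar u,\ e\beta,\ \bar u\beta+e^6,\
\beta^2-\bar u^4).
\]

\smallskip
(f) \emph{$D_6$.} For $E_7$ there are seven generators, and the quotient is
\[
L_2=\Z[d_1,v,d_2]/(d_1v,\ d_1d_2+v^2,\ d_2v,\ d_2^2-d_1^4).
\]
For $E_8$, note that $\Z[u,v]$ is free over the subring generated by
$q_3=u^2+v^2$ and $d_3=uv$. Modulo $(f_2,f_4)$,
\begin{gather*}
f_6=d_1d_2+q_3,\qquad f_8=d_2^2-d_1^4,\qquad f_8'=d_1d_3,\qquad
f_{10}=d_1^2q_3+d_2d_3,\\
f_{12}=d_1d_2q_3+d_3^2+d_1^3d_3,\qquad f_{14}=d_2^2q_3+2d_1^2d_2d_3 .
\end{gather*}
The first four of these relations imply $d_1^4d_2=d_2^3=0$, so $f_{14}$ is
redundant. Seven generators suffice, and $R_J/\fa$ is free over
\[
L_3=\Z[d_1,d_2,d_3]/(d_2^2-d_1^4,\ d_1d_3,\ d_2d_3-d_1^3d_2,\ d_3^2-d_1^6).
\]

\smallskip
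(g) \emph{$E_7$ in $E_8$.} There are eight generators, and the quotient is
\[
L_4=\Z[g_3,g_5,g_7]/(g_3g_5,\ g_5^2+g_3g_7,\ g_5g_7-g_3^4,\ g_7^2).
\]

\smallskip
In each case $\fa$ has $r_J$ generators, except where a ring $L_i$ appears and
it has $r_J+1$. It remains to see that the $L_i$ are torsion free. Their
relations imply, in turn,
\begin{align*}
&L_1:\ e^7=\bar u^2\beta=\bar u^5=0, &&L_2:\ d_1^2d_2=d_1^5=0,\\
&L_3:\ d_1^4d_2=d_1^7=0, &&L_4:\ g_3^2g_7=g_3^5=0 .
\end{align*}
So they are spanned over $\Z$ by the following monomials:
\[
\begin{array}{c|l|c|c|c}
&\text{spanning set}&\text{size}&\mu_i&\omega_j\\ \hline
L_1&1,e,\dots,e^6;\ \bar u,\dots,\bar u^4;\ \beta&12&3,5,6,8&1,2,4\\
L_2&1,d_1,\dots,d_1^4;\ d_2,d_1d_2;\ v&8&5,6,7,8&2,3,4\\
L_3&1,d_1,\dots,d_1^6;\ d_2,\dots,d_1^3d_2;\ d_3&12&8,8,10,12&2,4,6\\
L_4&1,g_3,\dots,g_3^4;\ g_5,g_7,g_3g_7&8&8,10,12,14&3,5,7
\end{array}
\]
The terms with positive coefficients on the right side of \eqref{hilbert} are
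\begin{align*}
L_1:&\quad 1+t+2t^2+t^3+3t^4+t^5+2t^6+t^8,\\
L_2:&\quad 1+t^2+t^3+2t^4+2t^6+t^8,\\
L_3:&\quad 1+t^2+2t^4+3t^6+2t^8+2t^{10}+t^{12},\\
L_4:&\quad 1+t^3+t^5+t^6+t^7+t^9+t^{10}+t^{12}.
\end{align*}
Thus $L_i\otimes\Q$ has dimension at least $12,8,12,8$, respectively. The
spanning sets are therefore bases, and all the subsets above are good.

\section{Integral cohomology of $G/P$}\label{S:main}

Let $W^J(t)=\sum_{w\in W^J}t^{\ell(w)}$ count the cells of $G/P_J$. Let
$P_\lambda(t)=\sum b_kt^k$ be the Poincar\'e polynomial of
$H^*(G/P_J;\Z_\lambda\otimes\Q)$. By Cartan's theorem, this cohomology is the
$\lambda$-isotypic part of $\Tor^{H^*(BK;\Q)}(H^*(BK_J;\Q),\Q)$, where $M$
acts on $K_J$ by conjugation. We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a split real semisimple group, $P_J$ a parabolic subgroup, and
$\Z_\lambda$ a local system with fiber $\Z$ on $G/P_J$. Every nonzero
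elementary divisor of the Bruhat cellular complex with coefficients in
$\Z_\lambda$ equals $2$. Consequently
\[
H^k(G/P_J;\Z_\lambda)\cong\Z^{b_k}\oplus(\Z/2)^{t_k},\qquad
\sum_kt_k\,t^k=\frac{t}{1+t}\bigl(W^J(t)-P_\lambda(t)\bigr).
\]
\end{theorem}

\begin{proof}
The flag variety depends only on the Lie algebra and on $J$. By Section
\ref{S:ring}, we may take $G$ simple and simply connected, and must show that
$h_F(J)$ is independent of $F$. By Lemma \ref{equalrank} we may take $J$
reduced, and we may replace it by a conjugate. The case $J=I$ is trivial, and
$J=\emptyset$ is Proposition \ref{full}. The group $G_2$ was treated directly.
All remaining subsets are good by Sections \ref{S:classical} and
\ref{S:exceptional}, so Proposition \ref{criterion} applies. The formula
follows because the number of $k$-cells is $b_k+t_k+t_{k+1}$.
\end{proof}

\begin{example}
For $SL(4,\R)/B$ with constant coefficients, $P_\lambda=(1+t^3)^2$. The
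torsion series is $3t^2+2t^3+2t^4+3t^5$, in agreement with
\cite[\S6.1]{KS}. For the complete flag variety of $E_8$,
\[
P_\lambda=(1+t^{15})\prod_{i=1}^7(1+t^{4i-1}),
\]
and the total cohomology group is $\Z^{256}\oplus(\Z/2)^{348364672}$.
\end{example}

\begin{example}
Take $J=E_7$ in $E_8$, so that $X_J$ has dimension $57$ and $240$ cells. The
Koszul homology $H_0=L_4$ has weights $0,3,5,6,7,9,10,12$. By \eqref{hilbert},
$H_1$ has weights $17,19,20,22,23,24,26,29$. A class of weight $k$ in $H_i$
has cohomological degree $2k-i$.

The complex variety has odd index $29$, so $X_J$ is not orientable and $m_8$
acts nontrivially on the cohomology of $K/K_J$. Hence $m_8$ induces an outer
automorphism of $\mathfrak{su}(8)$, and acts by $(-1)^k$ in weight $k$. For
constant and twisted coefficients, respectively,
\begin{align*}
P_\lambda&=1+t^{12}+t^{20}+t^{24}+t^{39}+t^{43}+t^{47}+t^{51},\\
P_\lambda&=t^6+t^{10}+t^{14}+t^{18}+t^{33}+t^{37}+t^{45}+t^{57}.
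\end{align*}
In both cases the total cohomology group is $\Z^8\oplus(\Z/2)^{116}$.
\end{example}

\begin{remark}
The formula of \cite{LL1} for the cellular $\mathbb A^1$-homology of a split
flag variety takes the elementary divisors of $\frac12\partial$ as its input.
By Theorem \ref{main}, the nonzero ones all equal $1$. The simplified form of
that formula, stated there under a hypothesis on the torsion, therefore holds
for every $G/P$.
\end{remark}

\end{document}
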